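\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}

\title{A phase transition in the typical structure\\ of sets with small sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be uniformly distributed over the $k$-subsets of $\{1,\dots,n\}$ with $|A+A|\le\lambda k$. We determine, up to the critical window, when $A$ lies with high probability in an arithmetic progression of length $\lambda k/2+o(\lambda k)$. Trivial cases aside, this requires $\lambda=o(k/\log k)$, and there is then a sharp threshold at $\log n=\theta(\lambda)k$ for an explicit function $\theta(\lambda)\sim1/\lambda$. A conjecture of Nenadov and Verlinde follows. We also find the typical structure beyond the threshold. If $k^{\omega(1)}\le n\le e^{o(k)}$ and $3\le\lambda\le(1/2-c)k$, then $A$ consists of a subset of one progression, whose length we determine asymptotically, together with elements that lie in no nontrivial additive quadruple.
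\end{abstract}

\section{Introduction}

For a finite set of integers $A$, write
\[ A+A=\{a+b:a,b\in A\}, \]
and let $\ell(A)$ be the least number of terms in an arithmetic progression containing $A$. By Freiman's theorem \cite{Fre}, a set with $|A+A|\le\lambda|A|$ is a dense subset of a generalised progression of bounded dimension. The dimension and the density necessarily deteriorate as $\lambda$ grows, but one expects most members of
\[ \mF=\{A\subseteq\{1,\dots,n\}:|A|=k,\ |A+A|\le\lambda k\} \]
to be much simpler. The obvious members are the $k$-subsets of progressions of length $\lambda k/2$.

Alon, Balogh, Morris and Samotij \cite{ABMS} conjectured that these account for $|\mF|$ up to a factor $2^{o(k)}$. For $k/\log n\to\infty$ this was confirmed by Green and Morris \cite{GM} when $\lambda$ is bounded, by Campos \cite{Cam} when $\lambda=o(k/\log^3n)$, and by Liu, Mattos and Szab\'o \cite{LMS} when $\lambda=o(k/\log^2n)$. The last two papers also place all but $o(k)$ elements of a typical $A\in\mF$ in a progression of length $(1+o(1))\lambda k/2$. A competing construction, which adds arbitrary points to a subset of a shorter progression, appears in \cite{GM,Cam}. Recently, Campos, Dahia and Marciano \cite{CDM} showed that it gives $|\mF|$ up to a factor $2^{o(k)}$ whenever $n\ge4\lambda k$ and $\lambda\le k^{\alpha}$, for a small constant $\alpha>0$.

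Estimates of this precision do not locate every element of $A$. Campos, Collares, Morris, Morrison and Souza \cite{CCMMS} proved that typically $\ell(A)\le(1+o(1))\lambda k/2$, with a much better error term, for $\lambda$ up to a small power of $k$ and $k\ge\log^4n$. Nenadov and Verlinde \cite{NV} reached $8\le\lambda=o(k^{1/4}/\log^{1/2}n)$, and conjectured that $\lambda=o(k/\log n)$ suffices. Our first result identifies the range in which this conclusion holds. Logarithms are natural, and
\[ \theta(\lambda)=\frac12\int_{\lambda-1}^{\lambda}\log\frac{x}{x-2}\,dx=\frac1\lambda+O\Big(\frac1{\lambda^2}\Big). \]

\begin{thm}\label{thm:range}
For every $c>0$ there is $\eps>0$ such that the following holds as $k\to\infty$. Let $3\le\lambda\le k$ and $n\ge(1+c)\lambda k/2$, and let $A$ be a uniformly random member of $\mF$.
\begin{enumerate}[(i)]
\item If $\lambda=o(k/\log k)$ and $\log n\le(1-c)\theta(\lambda)k$, then with high probability $\ell(A)=(1+o(1))\lambda k/2$.
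\item If $\lambda\ge ck/\log k$ or $\log n\ge(1+c)\theta(\lambda)k$, then with high probability $\ell(A)>(1+\eps)\lambda k/2$.
\end{enumerate}
\end{thm}

Since $n\ge k$, part (i) implies \cite[Conjecture 1]{NV}. Indeed, the conjecture is trivial if $n\le(1+o(1))\lambda k/2$, and its case $\lambda=2$ follows from Freiman's $3k-4$ theorem.

\paragraph{Beyond the threshold.}
Call $x\in A$ \emph{free} if $x+a=b+b'$ with $a,b,b'\in A$ forces $x\in\{b,b'\}$. The elements that are not free form the \emph{core} $A^\circ$. Our main result describes a typical set on both sides of the threshold.

\begin{thm}\label{thm:structure}
Fix $c>0$ and let $k\to\infty$. Suppose that $3\le\lambda\le(1/2-c)k$, that $(1+c)\lambda k/2\le n\le e^{o(k)}$, and that
\[ t_*:=\min\Big\{\lambda k,\ \frac{k^2-2\lambda k}{\log n}\Big\}=o\Big(\frac{k^2}{\log k}\Big). \]
Let $A$ be a uniformly random member of $\mF$, and let $j$ be its number of free elements. Then, with high probability,
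\[ \ell(A^\circ)=(1+o(1))\frac{t_*}2\qquad\text{and}\qquad\lambda k-jk+\binom j2=(1+o(1))t_*. \]
If moreover $\lambda\le(1-c)k/\log n$, then with high probability $j=0$.
\end{thm}

The condition on $t_*$ is automatic when $n$ is superpolynomial in $k$. For such $n$ the theorem covers almost every doubling factor, as $|A+A|\le\binom{k+1}2$ always. For instance, throughout the range $k/\log n\le\lambda=o(k)$ the length of the core stays at $(1+o(1))k^2/(2\log n)$, and the remaining sums are spent on $\lambda-k/\log n+o(\lambda)$ free elements.

Theorem \ref{thm:range} leaves open the window $\log n=(1+o(1))\theta(\lambda)k$. Theorem \ref{thm:structure} does not describe $A$ when $n=e^{\Omega(k)}$, or when $n=k^{O(1)}$ and $\lambda=\Omega(k/\log k)$.

\paragraph{Structure of the paper.}
As in \cite{Gre,CDM}, we count Freiman isomorphism classes according to their dimension, which removes $n$ from the problem. The relevant parameter is then not $|A+A|$, but the number $t$ of sums left after paying for the extra dimensions. This may be far smaller than $|A+A|$. Section \ref{sec:geometry} develops the geometry needed to work at the scale $t$, and Section \ref{sec:containers} uses it to build containers of size about $t/2$. Section \ref{sec:short} compares the numbers of one-dimensional sets for nearby values of $t$, by stretching the middle of a set. In Section \ref{sec:clean} we show that almost every class without free elements lies entirely in a short progression. Both theorems are deduced in Section \ref{sec:final}.

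\section{Preliminaries}

All parameters are functions of $k$, and $k\to\infty$. We pass to subsequences freely, and an estimate proved for all sequences of parameters is used uniformly. We assume that $\lambda k$ is an integer. Intervals of elements or of sums consist of integers, and $[x]=[1,x]$. The affine dimension of $C\subseteq\R^r$ is denoted by $\dim C$. We write $Q_p$ for the random set containing each element of $Q$ independently with probability $p$.

\paragraph{Additive combinatorics.}
We use the following results.

\begin{thm}[Freiman \cite{Fre}]\label{thm:freiman}
A finite set $C$ of affine dimension $r$ satisfies $|C+C|\ge(r+1)|C|-\binom{r+1}2$. If $C\subseteq\Q$ and $|C+C|\le3|C|-4$, then $\ell(C)\le|C+C|-|C|+1$.
\end{thm}

\begin{thm}[Shao \cite{Shao}]\label{thm:shao}
Let $C,S$ be finite subsets of an abelian group with $|S|=O(|C|)$. If $x+y\in S$ for all but $o(|C|^2)$ pairs $(x,y)\in C^2$, then some $C'\subseteq C$ of size $(1-o(1))|C|$ satisfies $|C'+C'|\le|S|+o(|C|)$.
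\end{thm}

A \emph{quadruple} is a solution of $a+b=a'+b'$, and a \emph{Freiman homomorphism} is a map preserving quadruples. A \emph{type} is a Freiman isomorphism class of finite sets of integers. Every type has a \emph{model}: an isomorphic set $A\subseteq\Q^r$ with $\dim A=r$, on which every Freiman homomorphism to $\Q$ is affine. (Take as coordinates a basis of the Freiman homomorphisms modulo constants.) The number $r$ is the \emph{Freiman dimension}. Invertible affine maps take models to models, and at most $n^{r+1}$ subsets of $[n]$ have a given type.

\begin{definition}
A \emph{$(k,d,t)$-type} is a type of $k$-sets $A$ of Freiman dimension $d+1$ with
\[ |A+A|\le t+dk-\binom d2. \]
Its models are \emph{$(k,d,t)$-models}, and $T(k,d,t)$ is the number of such types.
\end{definition}

By Theorem \ref{thm:freiman}, such a type exists only if $t\ge2(k-d)-1>0$. The core of a set has no free elements, since no entry of a nontrivial quadruple is free. Deleting a free element from a $k$-set removes exactly $k$ sums and lowers the Freiman dimension by one.

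\begin{lem}\label{lem:single}
Let $A\subseteq\R^r$ be a finite set without free elements, let $W$ be a linear subspace, and let $V$ be the image of $A$ in $\R^r/W$. At most $4(|V|-1-\dim V)$ cosets of $W$ contain exactly one element of $A$.
\end{lem}
\begin{proof}
If $x$ is alone in its coset, a nontrivial quadruple through $x$ projects to an affine relation on $V$ whose support has size at most four and contains $x+W$. A maximal independent family of these relations has at most $|V|-1-\dim V$ members, and their supports cover all such cosets.
\end{proof}

\paragraph{Bounds and estimates.}
The function $\varphi(x)=\frac12\int_2^x\log\frac y{y-2}\,dy$ is continuous and concave for $x\ge2$, and $\theta(\lambda)=\varphi(\lambda)-\varphi(\lambda-1)\ge1/\lambda$. For $2\le x\le2k$ and $a\le b$ we have
\begin{equation}\label{eq:binom}
\log\binom{\lfloor xk/2\rfloor}k=k\varphi(x)+O(\log k),\qquad\binom ak\le\Big(\frac ab\Big)^k\binom bk.
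\end{equation}
If $p=k/N$, then $[N]_p$ has size $k$ with probability at least $1/(N+1)$. By Janson's inequality \cite{JLR}, in a graph with $E$ edges and maximum degree at most $\Delta$, a $p$-random set of vertices is independent with probability at most
\begin{equation}\label{eq:janson}
\exp\big(-p^2E/(2+4p\Delta)\big).
\end{equation}

\section{Sumsets in high dimension}\label{sec:geometry}

This section has two aims. The first is to describe the sets at which our container algorithm will stop. Below, $C_0\ge3$ is an absolute constant, fixed in the proof of Lemma \ref{lem:saturated}.

\begin{definition}
A finite set $C$ is \emph{$\alpha$-saturated} by $S$ if $|(x+C)\setminus S|\le\alpha|C|$ for every $x\in C$. Parameters $(k,d,t)$ with $t\le k^2$ are \emph{admissible} if $t\ge C_0k$, or if $d=O(1)$ and $t\ge(2+\Omega(1))k$.
\end{definition}

\begin{lem}\label{lem:saturated}
Let $A$ be a $(k,d,t)$-model with $t\ge2k$, and put $N=\lfloor t/2\rfloor$. Let $C\subseteq\Q^{d+1}$ be $\alpha$-saturated by $A+A$, where $\alpha\le1/10$.
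\begin{enumerate}[(a)]
\item We have $|C|=O(t)$.
\item Suppose that $(k,d,t)$ is admissible and $d=o(k)$, and fix $\eta>0$. If $\alpha$ is a small enough constant and $|C|\ge(1-\alpha)N$, then $|C\setminus P|\le\eta N$ for some $N$-term progression $P$.
\end{enumerate}
\end{lem}

The second is to count the sets of very high dimension for which the first part of Theorem \ref{thm:freiman} is nearly tight.

\begin{lem}\label{lem:stability}
There are absolute constants $\eta_0,C_1>0$ with the following property. If $d\ge k/\log^2k$ and $0<t\le\eta_0dk$, then at most
\[ e^{O(k)}\,k^{C_1t/d}\,\frac{n^{d+2}}{d!} \]
subsets of $[n]$ have a $(k,d,t)$-type and no free elements.
\end{lem}

We first show that the sums forced by the dimension cannot concentrate in a small subspace.

\begin{lem}\label{lem:sections}
If $A$ is a $(k,d,t)$-model and $U$ is an affine subspace of dimension $r$, then
\[ |(A+A)\cap U|\le t+(r-1)k+2d+1. \]
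\end{lem}
\begin{proof}
Order $A$ lexicographically as $a_1<\dots<a_k$, and let $A_i=\{a_1,\dots,a_i\}$. For $b\in A_i$, call the pair $\{a_i,b\}$ \emph{new} if $a_i+b\notin A_{i-1}+A_{i-1}$. Different new pairs have different sums, and $\{a_i,a_i\}$ is new. If $\{a_i,b\}$ is not new, then $b=b'+b''-a_i$ for some $b',b''\in A_{i-1}$, both larger than $b$. By downward induction on $b$, the elements forming a new pair with $a_i$ affinely span $A_i$. Choose among them an affine basis $I_i$ of $A_i$ containing $a_i$.

Call $i\ge2$ a \emph{jump} if $\dim A_i>\dim A_{i-1}$. In that case $\{a_i,b\}$ is new for every $b\in A_i$. Each of the $k$ sets
\[ a_j+\big(I_j\cup\{a_i:i>j\text{ is a jump}\}\big) \]
thus consists of $d+2$ affinely independent sums of new pairs. A pair is used twice only if it is $\{a_i,b\}$ with $i$ a jump and $b\in I_i\setminus\{a_i\}$, and there are $1+\dots+(d+1)$ such pairs. So the union $S_0$ of these sets has at least $(d+2)k-\binom{d+2}2$ elements, whence $|(A+A)\setminus S_0|\le t-2k+2d+1$. On the other hand, $|S_0\cap U|\le(r+1)k$.
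\end{proof}

The next lemma rests on the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}. Its use to find a correlated pair in every short linear relation is an idea of Dvir, Saraf and Wigderson \cite{DSW}. For recent work relating additive energy to dimension, see \cite{MSZ}.

\begin{lem}\label{lem:spread}
Let $C\subseteq\R^r$ be finite and let $\tau\ge1$ be an integer. There is a linear subspace $W$ with $\dim W\le|C|/\tau$ such that $C'=C\setminus W$ has the following properties.
\begin{enumerate}[(a)]
\item $|C'\cap(U+W)|\le\tau\dim U$ for every linear subspace $U$.
\item There is a symmetric set $\Gamma\subseteq C'\times C'$ with $|\Gamma|\le18\tau|C|$ such that, whenever $x_1,\dots,x_h\in C'$, $2\le h\le4$ and $\pm x_1\pm\dots\pm x_h\in W$, we have $(x_i,x_j)\in\Gamma$ for some $i\ne j$.
\item $C'$ contains $O(\tau|C|^2)$ quadruples, and $O(\tau^2|C|)$ triples with $x+y-z\in W$.
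\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ maximise $|C\cap W|-\tau\dim W$. Comparison with $\{0\}$ and with $U+W$ gives the bound on $\dim W$ and (a). Let $v_x$ be the image of $x\in C'$ in the Euclidean space $\R^r/W$. By (a) and the Rado--Horn theorem \cite{Horn}, these vectors can be split into $\tau$ linearly independent families. For invertible linear maps $G$ of norm at most one, put
\[ \Phi(G)=\sum_{x\in C'}\log\|Gv_x\|^2-\tau\log\big((\det G)^2\big). \]
Extending each family to a basis by unit vectors and applying Hadamard's inequality shows that $\Phi$ is bounded below.

Choose $G$ with $\Phi(G)\le\inf\Phi+1/4$, and let $u_x=Gv_x/\|Gv_x\|$. Let $u$ be a unit vector. Following $G$ by a contraction with ratio $1/\sqrt2$ in the direction $u$ increases $\Phi$ by at most $\tau\log2-\frac12\sum_x\langle u_x,u\rangle^2$. Hence $\sum_x\langle u_x,u\rangle^2\le2\tau$, and so $\Gamma=\{(x,y):|\langle u_x,u_y\rangle|\ge1/3\}$ has size at most $18\tau|C|$. Given a relation as in (b), choose $i$ with $\|Gv_{x_i}\|$ largest. Taking the inner product of $\sum_j\pm Gv_{x_j}=0$ with $u_{x_i}$ produces the required $j$.

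For (c), choose the pair in $\Gamma$ first. A quadruple is then determined by one more entry. The last entry of a triple lies in a prescribed coset of $W$, which by (a) contains at most $\tau$ points of $C'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:saturated}]
We may assume that $r=\dim C\ge1$. Let $S=(A+A)\cap(C+C)$. We first show that
\begin{equation}\label{eq:robust}
|S|\ge c_0r|C|
\end{equation}
for an absolute constant $0<c_0<1$. (A sharp bound of this kind, under stronger hypotheses, is proved in \cite{CDM}.) Translate $C$ and $S$ so that $0\in C$, and apply Lemma \ref{lem:spread} with $\tau=\lceil2|C|/r\rceil\le3|C|/r$. Then $\dim W\le r/2$.

If $|C\cap W|\ge|C|/2$, take at least $r/2$ points $x\in C$ from different cosets of $W$. The sets $x+(C\cap W)$ are disjoint, and each contains at least $0.4|C|$ elements of $S$. Otherwise at least $0.2|C|^2$ pairs from $C\setminus W$ have their sum in $S$, and Cauchy--Schwarz with Lemma \ref{lem:spread}(c) gives $|S|=\Omega(|C|^2/\tau)$. This proves \eqref{eq:robust}.

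Lemma \ref{lem:sections} now gives $c_0r|C|\le t+2rk$, which implies (a). Set $C_0=12/c_0$. In the setting of (b) we then have $r=O(1)$: either $r\le d+1=O(1)$, or $|C|\ge t/3\ge4k/c_0$ and hence $r\le6/c_0$.

If (b) fails, there is a sequence of counterexamples with $\alpha\to0$. Let $r'\ge1$ be least such that, along a subsequence, an $r'$-dimensional affine subspace $U$ contains $(1-o(1))|C|$ points of $C$. Apply Theorem \ref{thm:shao} to $C\cap U$ and $(A+A)\cap(U+U)$. With Lemma \ref{lem:sections}, this gives $C'\subseteq C\cap U$ of size $(1-o(1))|C|$ such that
\[ (r'+1-o(1))|C|\le|C'+C'|\le t+(r'-1)k+o(|C|). \]
The first inequality is Theorem \ref{thm:freiman}, since $\dim C'=r'$ by minimality. As $|C|\ge(1-o(1))t/2\ge(1+\Omega(1))k$, we must have $r'=1$. Therefore $|C|=(1+o(1))N$ and $|C'+C'|=(2+o(1))|C'|$. Theorem \ref{thm:freiman} gives $\ell(C')\le(1+o(1))N$, a contradiction.
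\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
Let $A$ be a $(k,d,t)$-model without free elements. Put $\tau=\lceil\log^{20}k\rceil$ and $t'=t+k^2/\tau$. We show that $A$ is a union of $d+O(t'/d)$ progressions with a common difference.

Take $W$ and $\Gamma$ from Lemma \ref{lem:spread}, and let $A'=A\setminus W$. Let $D$ be the set of differences with at least $k/\tau^2$ representations in $A'-A'$. By part (c) of that lemma, $|D|=O(\tau^5)$. So the span $W'$ of $W\cup D$ has dimension at most $2k/\tau$. Let $B_1,\dots,B_\kappa$ be the nonempty intersections of $A$ with cosets of $W'$.

\paragraph{The sets $B_i+B_j$ are almost disjoint.}
Mark the following unordered pairs from $A$:
\begin{itemize}
\item the pairs in $\Gamma$;
\item both sides of each quadruple with exactly three entries in $A'$;
\item both sides of each quadruple $a+b=a'+b'$ in $A'$ with $(a,a')\in\Gamma$ and $a-a'\notin D$.
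\end{itemize}
This marks $O(k^2/\tau)$ pairs. Consider a quadruple with both sides unmarked. It has zero, two or four entries in $A'$, and in the last two cases it contains a pair from $\Gamma$, necessarily on opposite sides. In every case the two sides agree modulo $W'$ as unordered pairs. Hence $|A+A|\ge\sum_{i\le j}|B_i+B_j|-O(k^2/\tau)$. With $e_{ij}=|B_i+B_j|-|B_i|-|B_j|+1\ge0$, this rearranges to
\[ (\kappa+1-d)\Big(k-\frac{\kappa+d}2\Big)+\sum_{i\le j}e_{ij}\le t+O(k^2/\tau). \]
We have $\kappa\ge d-2k/\tau$. Also $d\le3k/4$, by Lemma \ref{lem:single} for the zero subspace, so the second factor above is at least $k/8$. It follows that $\kappa=d+O(t'/k)$ and $\sum e_{ij}=O(t')$.

\paragraph{A common difference.}
By Lemma \ref{lem:single}, only $O(t'/k)$ of the $B_i$ are singletons. If $\eta_0$ is small, at least $d/2$ of them are not, and one of these satisfies $\sum_je_{ij}=O(t'/d)$. Let $h$ be the difference of its two lexicographically largest elements. Then $|B_i+B_j|\ge|\{0,h\}+B_j|+|B_i|-2$, so $B_j$ splits into at most $e_{ij}+1$ progressions with difference $h$. Thus $A$ is a disjoint union of $R\le d+O(t'/d)$ such progressions, not all singletons, and $R\ge\dim A=d+1$.

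\paragraph{Counting.}
A subset of $[n]$ with model $A$ has a decomposition of the same kind. There are at most $2^k$ choices for $R$ and the sequence of lengths. Given these, each of the $k^4$ potential quadruples is a linear equation in the $R$ first terms and the difference. The solutions of the equations that hold embed into the space of Freiman homomorphisms, which has dimension $d+2$. So some $R-d-1$ of these equations are independent, and they leave at most $n^{d+2}$ possibilities. Each set is obtained from all $R!\ge d!$ orderings of its progressions. The lemma follows, as $k^{4(R-d)}\le k^{O(t/d)}e^{o(k)}$.
\end{proof}

\section{Containers for types}\label{sec:containers}

We now show that almost every $(k,d,t)$-type resembles a random subset of a progression of length $t/2$. Containers were first applied to this problem by Campos \cite{Cam}, and were refined in \cite{LMS,NV,CDM}. We identify $\Q$ with the first coordinate axis of $\Q^{d+1}$.

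\begin{lem}\label{lem:types}
Let $(k,d,t)$ be admissible, and put $N=\lfloor t/2\rfloor$ and $p=k/N$.
\begin{enumerate}[(a)]
\item $T(k,d,t)\le k^{O(d+t/k)}e^{o(k)}\binom Nk$.
\item Suppose that $d+t/k=o(k/\log k)$, and fix $\eta>0$. All but $e^{-\Omega(k)}\binom Nk$ of the $(k,d,t)$-types have a model in a family $\mM$ such that, for every interval $Q\supseteq[N]$ and every family $\mE$ of subsets of $Q$,
\[ |\{A\in\mM:A\cap Q\in\mE\}|\le e^{\eta k}(1-p)^{N-|Q|}\Pr(Q_p\in\mE)\binom Nk. \]
\end{enumerate}
\end{lem}

A fingerprint of the usual size $\sqrt{|A+A|}$ is too expensive if each of its elements has $k^{\Theta(1)}$ possible values. We therefore first find containers that are too large by only a polylogarithmic factor.

\begin{lem}\label{lem:coarse}
For $2k\le t\le k^2$ there is a family of $k^{O(d+t/k)}e^{o(k)}$ sets $Y\subseteq\Q^{d+1}$, each of size at most $t(\log k)^{O(1)}$, such that every $(k,d,t)$-type has a model contained in one of them.
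\end{lem}

We need two tools. The first is a relative of the Green--Ruzsa covering lemma \cite{GR}. Its point is that the set $E$ is tiny.

\begin{lem}\label{lem:cover}
Let $A\subseteq\Q^r$ have size $k$, let $L$ be an integer with $\log^2k\le L\le k^{1/20}$, and let $D=\{h:|A\cap(A+h)|\ge k/L^8\}$. There are $E,F,X\subseteq A$ with
\[ |E|\le L^{10},\qquad|F|\le2k/L,\qquad|X|\le4|A+A|/k+2k/L, \]
such that $D\subseteq F-E$ and $A\subseteq(F+F-E)\cup(X+D)$.
\end{lem}
\begin{proof}
Say that $V\subseteq A$ \emph{blocks} $s\in A+A$ if every representation $s=a+b$ in $A$ uses an element of $V$. Call $x\in A$ \emph{hard} if some set of at most $2L^3$ elements blocks at least $0.9k$ elements of $x+A$. Let $F=A_{1/L}$, and let $E$ consist of $L^{10}$ independent uniform samples from $A$.

Suppose $x$ is not hard, and reveal the first $L^3$ samples $y$ in turn. With conditional probability at least $0.1$, the sum $x+y$ has a representation disjoint from those chosen earlier. We then choose one, and it lies in $F$ with conditional probability at least $L^{-2}$. Hence $\Pr(x\notin F+F-E)\le e^{-L/10}$. For $h\in D$, Chernoff's bound gives $|A\cap(F-h)|\ge k/(2L^9)$ except with probability $e^{-k/(8L^9)}$, and $E$ misses such a set with probability at most $e^{-L/2}$. We may therefore fix $E$ and $F$ of the stated sizes such that $D\subseteq F-E$, and $F+F-E$ contains every element that is not hard.

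For hard $x$, delete from its blocking set every $a$ with $x-a\notin D$. Each such $a$ occurs in representations of fewer than $k/L^8$ elements of $x+A$, so the remaining set $V(x)$ still blocks at least $0.8k$ of them. Let $X_1$ consist of the elements lying in more than $L^4$ of the sets $V(x)$, so that $|X_1|\le2k/L$. Among the hard $x$ with $V(x)\cap X_1=\emptyset$, choose a maximal set $X_2$ in which no two elements differ by a member of $D$. With $X=X_1\cup X_2$, all hard elements lie in $X+D$.

It remains to bound $|X_2|$. Given $x\in X_2$, at most $2L^7$ other $x'\in X_2$ have $V(x')\cap V(x)\ne\emptyset$, and each satisfies $|(x+A)\cap(x'+A)|<k/L^8$. So there is a set $S_x\subseteq x+A$ of at least $k/2$ sums that are blocked by $V(x)$ and lie in no such $x'+A$. A sum in three of the sets $S_x$ would be blocked by three disjoint sets, which is impossible. Thus $|X_2|k/2\le2|A+A|$.
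\end{proof}

The second tool combines random sampling of popular sums, as in \cite{Gre,AP}, with an algorithm in the style of Kleitman and Winston \cite{KW}.

\begin{lem}\label{lem:container}
Let $Y\subseteq\Q^r$ be finite, let $0<\alpha,q<1$ and $M\ge1$, and put $R=2+2\alpha^{-1}\log(1+|Y|/M)$. To each $F\subseteq Y$ one can assign a list $\mL(F)$ of at most $(|Y|+2)^R$ subsets of $Y$ with the following property. If $A\subseteq Y$, $|A|\le k$ and $|A+A|\le q^4k^2$, then there are $F\subseteq A$ and $C\in\mL(F)$ such that
\[ |F|+|A\setminus C|\le(R+6)qk, \]
and either $|C|\le M$ or $C$ is $\alpha$-saturated by $A+A$.
\end{lem}
\begin{proof}
Put $S=F+F$, and let $\mL(F)$ consist of the sets obtained from $Y$ by at most $R$ operations of the following kinds:
\begin{enumerate}[(1)]
\item for some $a\in Y$, replace $C$ by $\{x\in C:a+x\in S\}$;
\item replace $C$ by $\{x\in C:|(x+C)\setminus S|\le\alpha|C|/2\}$.
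\end{enumerate}
Let $F=A_q$, and let $\nu(s)$ count the ordered representations of $s$ in $A+A$. The expected number of pairs in $A^2$ with sum outside $S$ is at most $\sum_s\nu(s)e^{-q^2\nu(s)/2}\le|A+A|/q^2\le q^2k^2$. Fix $F$ with $|F|\le3qk$ for which there are at most $3q^2k^2$ such pairs. Call $a\in A$ \emph{good} if $|(a+A)\setminus S|\le qk$. All but $3qk$ elements are good.

Start with $C=Y$, and repeat the following while $|C|>M$. If some good $a$ has $|(a+C)\setminus S|>\alpha|C|/2$, apply (1) with this $a$, which loses at most $qk$ elements of $A$. Otherwise apply (2), which loses no good element. If (2) retains at least half of $C$, stop: the new set is $\alpha$-saturated by $S\subseteq A+A$. Every other step removes at least an $\alpha/2$ fraction of $C$, so there are at most $R$ steps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coarse}]
Let $A$ be a $(k,d,t)$-model, and put $f=d+t/k+k/\log^2k$. We describe a container for $A$ by making $O(f)$ choices, each from $k^{O(1)}$ options.

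\paragraph{A container of size $k^2(\log k)^{O(1)}$.}
Apply Lemma \ref{lem:cover} with $L=\lceil\log^2k\rceil$, and let $F'=E\cup F\cup X$. Then $|F'|=O(f)$ and
\[ A\subseteq Y_0:=F'+F'-E,\qquad|Y_0|\le k^2L^{10}. \]
In particular $F'$ affinely spans $\Q^{d+1}$. After an affine change of coordinates, we can list it as $x_1,\dots,x_s$, beginning with $0$ and the unit vectors.

We count these lists by Green's method \cite{Gre}. Consider all equations $y_{i_1}+\dots+y_{i_6}=y_{j_1}+\dots+y_{j_6}$ satisfied by $(x_i)$. For any rational solution $(y_i)$, the rule $x_i+x_j-x_l\mapsto y_i+y_j-y_l$ defines a Freiman homomorphism on $A$. So the solutions are exactly the restrictions of affine functions to $F'$. The solution space therefore determines the coordinates of all the $x_i$, and it is cut out by at most $s$ of the $s^{12}$ equations. Hence there are $k^{O(f)}$ possibilities for $F'$, $E$ and $Y_0$.

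Let $\tau=\lceil\log^{20}k\rceil$. If $t\ge k^2/\tau$, we take $Y=Y_0$. Otherwise let $W$ be given by Lemma \ref{lem:spread} for $A$ and $\tau$. We find separate containers for $A_1=A\cap W$ and $A_2=A\setminus W$.

\paragraph{The part inside $W$.}
Lemma \ref{lem:sections} gives $|A_1+A_1|\le3k^2/\tau$. Apply Lemma \ref{lem:container} to $A_1\subseteq Y_0$ with $\alpha=1/10$, $M=t$ and $q=(3/\tau)^{1/4}$, so that $R=O(\log k)$. The resulting sets $C$ and $A_1\setminus C$ are described by $O(k/\log^4k)$ choices. By Lemma \ref{lem:saturated}(a), $|C|=O(t)$.

\paragraph{The part outside $W$.}
If $|A_2|\le k/\log^2k$, we list its elements, so assume otherwise. Choose a set $B\subseteq A_2$ of at least $d-k/\tau$ points from different cosets of $W$. Then $|B+A_1|=|B||A_1|$, and by Lemma \ref{lem:spread}(c) only $O(\tau^2k)$ of these sums lie in $A_2+A_2$. Consequently
\[ |A_2+A_2|\le t+dk-(d-k/\tau)|A_1|+O(\tau^2k)\le d|A_2|+3k^2/\tau=O(f|A_2|). \]
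Apply Lemma \ref{lem:cover} to $A_2$ with $L=\tau^2$, obtaining new sets $D,E,F,X$ with $|X|=O(f)$. Since $A_2$ has $O(\tau k^2)$ quadruples, $|D|=(\log k)^{O(1)}$. By Lemma \ref{lem:spread}(a), at most $\tau(|E|+|F|)=O(k/\tau)$ elements of $A_2$ lie in the span of $E\cup F$. List these elements, together with $X\subseteq Y_0$ and $D\subseteq Y_0-Y_0$. The rest of $A_2$ lies in $X+D$, which has size at most $k(\log k)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:types}]
Fix a set $Y$ from Lemma \ref{lem:coarse}. If $d+t/k>k/\sqrt{\log k}$, then (a) follows from $\binom{|Y|}k\le(\log k)^{O(k)}\binom Nk$, so assume otherwise.

Let $\eta'>0$ be small, and take $\alpha\le\eta'$ from Lemma \ref{lem:saturated}(b) for $\eta'$. Apply Lemma \ref{lem:container} with $q=(\log k)^{-1/8}$ and $M=t/4$, so that $R=O(\log\log k)$. Each model $A\subseteq Y$ receives sets $F\subseteq A$ and $C\in\mL(F)$ with $|F|+|A\setminus C|\le f:=k/(\log k)^{1/9}$. Either $|C|<(1-\alpha)N$, or $|C|\ge(1-\alpha)N$ and $|C\setminus P|\le\eta'N$ for an $N$-term progression $P$.

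Give each finite set $X$ the weight $z^{|X|}$, where $z=p/(1-p)=O(p)$. Then $(1+z)^N=e^{\Theta(k)}$, and
\[ z^k\binom Nk\ge\frac{(1+z)^N}{N+1},\qquad\sum_{X\subseteq Y,\ |X|\le f}z^{|X|}\le(\log k)^{O(f)}=e^{o(k)}. \]
In the first case, choose $F$, then $C$, then $A\setminus(C\cup F)$, and then the rest of $A$ inside $C$. The total weight is at most $e^{o(k)}(1+z)^{(1-\alpha)N}$. So at most $e^{-\Omega(k)}\binom Nk$ sets $A\subseteq Y$ fall under this case.

In the second case $P$ has two consecutive terms in $Y$, so there are $k^{O(1)}$ choices for it. For each choice fix an invertible affine map taking $P$ to $[N]$, apply it to everything, and put the image of $A$ in $\mM$. Given $Y$ and $P$, choose in turn $A\cap Q\in\mE$, its subset $F\cap Q$, the set $F\setminus Q$, the set $C$, the set $A\setminus(C\cup F\cup Q)$, and the rest of $A$, which lies in $C\setminus P$. As $|A\cap Q|\le k$, there are $e^{o(k)}$ options for $F\cap Q$. The total weight is thus at most
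\[ e^{o(k)}(1+z)^{|Q|+\eta'N}\Pr(Q_p\in\mE). \]
Divide by $z^k$ and sum over $Y$. For small enough $\eta'$ this proves (b). Taking $\mE$ to be all subsets of $Q=[N]$ and letting $\eta'\to0$ proves (a).
\end{proof}

\section{Sets in a short progression}\label{sec:short}

Let $\mZ_\eps(k,t)$ be the family of $k$-sets $X\subseteq[(1+\eps)t/2]$ with $1\in X$ and $|X+X|\le t$, and let $Z_\eps(k,t)$ be its size. With $N=\lfloor t/2\rfloor$ we have
\begin{equation}\label{eq:Z}
\frac1N\binom Nk\le Z_\eps(k,t)\le e^{O(\eps k)}\binom Nk,
\end{equation}
where the upper bound assumes $t\ge3k$. We do not need a better estimate for $Z_\eps$ itself, only the following two comparisons.

\begin{lem}\label{lem:ratio}
Let $\delta>0$ be small, and let $\eps>0$ be small in terms of $\delta$. If $k/\delta\le t=o(k^2/\log k)$, then
\[ \log\frac{Z_\eps(k,t)}{Z_\eps(k-1,t-k)}=(1+O(\delta))\frac{k^2}t. \]
\end{lem}

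\begin{lem}\label{lem:tails}
For every $c>0$ there is $\eps>0$ such that $Z_c(k,t)\ge2^{\sqrt k}Z_\eps(k,t)$ whenever $k$ is large and $ck^2/\log k\le t\le k^2$.
\end{lem}

For an integer $N$ with $4k/3\le N\le k^2$, write
\[ p=k/N,\qquad K=k^2/N,\qquad\mu_\delta=2/p+6Ne^{-\delta K/120}. \]
If $N=o(k^2/\log k)$, then $\mu_\delta\le3/p=o(k)$.

\begin{definition}
A set $X\subseteq[N]$ is \emph{$\delta$-typical} if
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\big||X\cap I|-p|I|\big|\le\delta k$ for every interval $I\subseteq[N]$;
\item\label{T2} $X+X$ misses at most $\mu_\delta$ elements of $[\delta N,(2-\delta)N]$;
\item\label{T3} $|X\setminus(X+h)|\ge k/20$ for every $h\ne0$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:typical}
Fix $0<\delta\le1/5$. Then $[N]_p$ is $\delta$-typical with probability $1-e^{-\Omega(k)}$. If $3k\le t\le k^2$ and $\eps$ is small in terms of $\delta$, then all but an $o(1)$ fraction of $\mZ_\eps(k,t)$ is $\delta$-typical for $N=\lfloor(1+\eps)t/2\rfloor$.
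\end{lem}
\begin{proof}
Property \ref{T1} follows from Chernoff's bound. So does \ref{T3}: we may assume that $h$ is an integer with $|h|\le N$, and then at least $N/2$ of the pairs $\{x,x-h\}$ with $x\in[N]$ are disjoint, each contributing with probability at least $p(1-p)\ge p/4$.

For \ref{T2}, let $u=\lceil1/p\rceil\le2/p$. Given $u$ elements of $[\delta N,(2-\delta)N]$, the pairs with one of these sums form a graph with at least $u\delta N/3$ edges and maximum degree at most $u$. By \eqref{eq:janson}, all $u$ sums are missed with probability at most $e^{-\delta k/30}$. Markov's inequality for the number of missed $u$-sets now bounds the probability that \ref{T2} fails by
\[ (2eN/\mu_\delta)^ue^{-\delta k/30}\le e^{-\delta k/60}. \]
The last assertion follows by conditioning on the size and using \eqref{eq:Z}.
\end{proof}

Put $\sigma(X)=|(X+X)\cup[N/5,9N/5]|$. If $X\cap[N]$ is $\delta$-typical, then $\sigma(X)\le|X+X|+\mu_\delta$. The advantage of $\sigma$ is that it does not depend on the middle of $X$.

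\begin{lem}[Stretching]\label{lem:stretch}
Let $\delta>0$ be small. Let $\mX$ be a family of $k'$-sets $X\subseteq[-N/10,11N/10]$ such that $X\cap[N]$ is $\delta$-typical and $\sigma(X)\le t$. Let $h,i$ be integers with $|h|\le2\delta N$ and $|i|\le\delta k$. Then there are at least
\[ (p/4)^{|i|}e^{\beta ph}|\mX| \]
sets $X'\subseteq\Z$ with $|X'|=k'+i$, $|X'+X'|\le t+2h$, and $(\min X',\max X')=(\min X,\max X+h)$ for some $X\in\mX$. Here $\beta=1-O(\delta)$ if $h\ge0$, and $\beta=1+O(\delta+p)$ if $h<0$.
\end{lem}
\begin{proof}
Let $X^-$ and $X^+$ be the parts of $X$ to the left and to the right of $I=(N/3,2N/3]$. Both are nonempty by \ref{T1}. Let $j=|X\cap I|$, and consider the sets
\[ X'=X^-\cup J\cup(X^++h),\qquad J\subseteq(N/3,2N/3+h],\quad|J|=j+i. \]
Sums of $X'$ below $N/5$ use only $X^-$, and sums above $9N/5+2h$ use only $X^++h$. So $|X'+X'|\le\sigma(X)+2h$.

Each pair $(X^-,X^+)$ comes from at most $\binom{|I|}j$ sets $X$, and gives $\binom{|I|+h}{j+i}$ sets $X'$, from which it can be recovered. Pass from the first binomial coefficient to the second in unit steps. By \ref{T1}, every intermediate $\binom ab$ has $b/a=(1+O(\delta))p\le4/5$. We have $\binom ab/\binom{a-1}b=(1-b/a)^{-1}$, and changing $b$ by one multiplies $\binom ab$ by at least $p/4$. The bound follows.
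\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
By Lemma \ref{lem:typical}, most members of both families are $\delta$-typical, and in both cases $p=(2+O(\delta))k/t=O(\delta)$. Stretching the typical members of $\mZ_\eps(k-1,t-k)$ with $h=\lfloor k/2-2/p\rfloor$ and $i=1$ gives members of $\mZ_\eps(k,t)$. Stretching the typical members of $\mZ_\eps(k,t)$ with $h=-\lceil(1+\eps)k/2\rceil$ and $i=-1$ gives members of $\mZ_\eps(k-1,t-k)$. Both times $p|h|=(1+O(\delta))k^2/t$, while $\log(4/p)=o(k^2/t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
Choose $\zeta$ small in terms of $c$ and put $\delta=\zeta^2$. Then choose $K_1$ large, and finally $\eps$ small. Let $N=\lfloor(1+\eps)t/2\rfloor$, so that $K\le3c^{-1}\log k$.

\paragraph{Case 1: $K<K_1$.}
Let $\kappa=\min\{c,1/(100K_1)\}$ and $N_1=\lfloor(1+\kappa/4)t/2\rfloor$. By Markov's inequality, at least half of the $k$-sets $X\subseteq[N_1]$ have at most $2\kappa k$ elements in $[\kappa N_1]$. These satisfy
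\[ |X+X|\le2N_1-\lfloor\kappa N_1\rfloor+4\kappa^2k^2\le(2-\kappa/2)N_1\le t. \]
Translating them gives $Z_c(k,t)\ge\binom{N_1}k/(2N_1)\ge e^{\Omega(k)}\binom Nk$, which suffices.

\paragraph{Case 2: $K\ge K_1$.}
We attach a sparse tail and pay for it by shrinking the middle. Let $b=\lceil ke^{-20\zeta K}\rceil$. The choice of constants ensures that
\[ \sqrt k\le b\le\delta k,\qquad\mu_{1/5}\le\zeta bk,\qquad7\zeta bk\le\delta N,\qquad\mu_\delta\le\delta N/2. \]
At least half of the sets $X\in\mZ_\eps(k,t)$ are both $\delta$-typical and $\frac15$-typical. Fix one, and let $x\in(N,N+\zeta N]$. By \ref{T1}, at most $2\zeta k$ elements of $x+X$ exceed $2N$. The set $[2N]\setminus(X+X)$ has at most $3\delta N$ elements, so on average over $x$ it contains at most $4\zeta k$ elements of $x+X$. Thus at least $\zeta N/3$ values of $x$ satisfy $|(x+X)\setminus(X+X)|\le10\zeta k$. For any set $B$ of $b$ such values,
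\[ \sigma(X\cup B)\le t+\mu_{1/5}+10\zeta bk+b^2\le t+12\zeta bk. \]
Stretch all the sets $X\cup B$ with $h=-\lceil6\zeta bk\rceil$ and $i=-b$. The results lie in $\mZ_c(k,t)$, and $\beta\le2$ as $p=o(1)$. Hence
\[ \frac{Z_c(k,t)}{Z_\eps(k,t)}\ge\frac12\Big(\frac{\zeta N}{3b}\cdot\frac p4\cdot e^{-14\zeta K}\Big)^b\ge\frac12\Big(\frac{\zeta e^{6\zeta K}}{24}\Big)^b\ge2^{\sqrt k}.\qedhere \]
\end{proof}

\section{Sets without free elements}\label{sec:clean}

Fix $0<\eps\le1/10$. Call a $(k,d,t)$-type \emph{short} if $d=0$ and its models satisfy $\ell(A)\le(1+\eps)t/2$.

\begin{lem}\label{lem:clean}
Let $(k,d,t)$ be admissible, with $t\ge3k$ and $d+t/k=o(k/\log k)$. The number of $(k,d,t)$-types that have no free elements and are not short is at most
\[ k^{-10(d+1)}Z_\eps(k-d,t). \]
\end{lem}

As in \cite{CCMMS,NV}, the reason is that stray elements create sums which the rest of the set must do without. We show that each stray element creates $\Omega(k)$ sums of its own. By stretching, this costs a factor $e^{-\Omega(k^2/t)}$, whereas there are only $k^{O(1)}$ ways to attach the element.

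\begin{proof}
Let $N=\lfloor t/2\rfloor$, $p=k/N$ and $\xi=\eps/7$. Choose $\gamma$ small in terms of $\xi$, and $\delta$ small in terms of both.

\begin{claim}
All but $e^{-\Omega(k)}\binom Nk$ of the $(k,d,t)$-types have a model $A$ such that $A_0=A\cap[N]$ is $\delta$-typical and $A^*=A\cap(-N,2N]$ satisfies
\begin{equation}\label{eq:shifts}
|A^*\cap(A^*+J)|\le\xi k/4\quad\text{for every }J\subseteq\Q\setminus\{0\}\text{ with }|J|\le\gamma/p.
\end{equation}
\end{claim}
\begin{proof}
Apply Lemma \ref{lem:types}(b) with $\eta$ sufficiently small. Typicality follows from Lemma \ref{lem:typical} on taking $Q=[N]$. For \eqref{eq:shifts}, take $Q=(-N,2N]$, so that $(1-p)^{N-|Q|}\le e^{4k}$. Only integers in $[-3N,3N]$ matter, which leaves $e^{o(k)}$ sets $J$.

Fix one, and suppose that $X=Q_p$ has at most $k$ elements and $|X\cap(X+J)|>\xi k/4$. Expose $Q$ in increasing or in decreasing order. In one of the two orders, at least $\xi k/8$ elements of $X$ lie in $y+J$ for an earlier $y\in X$. The first $k$ elements found give rise to at most $|J|k\le\gamma N$ such positions. The probability of this event is therefore at most
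\[ 2\Pr\big(\mathrm{Bin}(\lfloor\gamma N\rfloor,p)\ge\xi k/8\big)\le2(8e\gamma/\xi)^{\xi k/8}\le e^{-6k}.\qedhere \]
\end{proof}

The exceptional types are negligible, because $\binom Nk\le k^{O(d+1)}Z_\eps(k-d,t)$ and $d\log k=o(k)$. Let $A$ be a model as in the claim, without free elements. Let $A'=A\cap\Q$ be its part on the first axis. By \ref{T2},
\begin{equation}\label{eq:full}
|A_0+A_0|\ge t-3\delta N.
\end{equation}

\paragraph{Elements off the axis.}
Let $B_1,\dots,B_r$ be the nonempty intersections of $A$ with the other lines parallel to the axis, so that $r\ge d$. Put
\[ g=\max\{1,\lfloor\gamma/p\rfloor\},\qquad G=r-d+\sum_{i=1}^r\min\{|B_i|-1,g\}. \]
By Lemma \ref{lem:single}, at most $4(r-d)$ of the $B_i$ are singletons, and so $d\le r\le4G$.

Add the translates $x+A_0$ with $x\in B_i$ one at a time. The second brings at least $k/20$ new sums by \ref{T3}. By \eqref{eq:shifts}, so does each later one up to the $(g+1)$st. The sets $B_i+A_0$ are disjoint from each other and from $A'+A'$, and $|A_0|\ge(1-\delta)k$. Hence
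\[ t+dk\ge|A'+A'|+(1-\delta)dk+Gk/20\ge|A'+A'|+dk+Gk/40. \]
With \eqref{eq:full} this gives $Gk\le120\delta N<\gamma N/2\le gk$. So none of the minima defining $G$ equals $g$, and $|A\setminus A'|=G+d\le5G$. We conclude that
\begin{equation}\label{eq:off}
|A'+A'|\le t-|A\setminus A'|\,k/200.
\end{equation}

\paragraph{Elements on the axis.}
Let $P_\xi$ be the set of integers $[-\xi N,(1+\xi)N]$, and put $H=A'\setminus P_\xi$ and $A_1=A\cap P_{3\xi}$. By \ref{T1}, for each $x\in H$, integer or not, at least $\xi k/2$ elements of $x+A_0$ lie outside $[2N]$. Suppose $H$ contains $\lfloor\gamma/p\rfloor+1$ elements. By \eqref{eq:shifts} they give at least $\xi\gamma N/4>3\delta N$ different sums outside $[2N]$, contradicting \eqref{eq:full} and \eqref{eq:off}. Thus $|H|\le\gamma/p$.

Now let $x\in A'\setminus A_1$. At least $\xi k/2$ elements of $x+A_0$ lie outside $P_\xi+P_\xi$. By \eqref{eq:shifts}, at least $\xi k/4$ of these also avoid $(H\setminus\{x\})+A^*$. Such sums lie neither in $A_1+A_1$ nor in $x'+A_0$ for another $x'\in A'\setminus A_1$. Writing $u=|A\setminus A_1|$ and using \eqref{eq:off}, we obtain
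\begin{equation}\label{eq:saving}
|A_1+A_1|\le t-\xi uk/4.
\end{equation}

\paragraph{Counting.}
If $u=0$, the type is short. Otherwise $u\ge\max\{1,d\}$, and \eqref{eq:full} gives $\xi uk\le12\delta N$, so that $u=o(k)$. Fix $u$, and stretch the possible sets $A_1$ with $h=\lfloor\xi uk/12\rfloor$ and $i=u-d$. By \eqref{eq:saving} and $\mu_\delta=o(k)$, the results are translates of members of $\mZ_\eps(k-d,t)$, and each member accounts for at most $2N$ of them. So there are at most $k^{O(u)}e^{-\Omega(uk^2/t)}Z_\eps(k-d,t)$ possibilities for $A_1$.

Let $y_0$ be the first unit vector, and let $y_1,\dots,y_u$ be the points of $A\setminus A_1$. Given $A_1$, each of the $k^4$ potential quadruples is a linear equation in $y_0,\dots,y_u$. The equations that hold are exactly those in the span of at most $u+1$ of them. Hence $A_1$ extends to $k^{O(u)}$ types. Since $\log k=o(k^2/t)$, summing over $u\ge(d+1)/2$ completes the proof.
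\end{proof}

\section{The typical structure}\label{sec:final}

Write $m=\lambda k$. For $0\le s<k$ and a given $\eps$, put
\[ k_s=k-s,\qquad t_s=m-sk+\binom s2,\qquad w_s=\frac{n^{s+2}}{s!}Z_\eps(k_s,t_s). \]
Then
\begin{equation}\label{eq:ts}
t_{s+1}=t_s-k_s\qquad\text{and}\qquad k_s^2-2t_s=k^2-2m+s.
\end{equation}
At most $w_s$ members of $\mF$ have exactly $s$ free elements and satisfy $\ell(A^\circ)\le(1+\eps)t_s/2$. Likewise, at most $w_0$ members satisfy $\ell(A)\le(1+\eps)m/2$. The construction from \cite{GM,Cam} gives a bound in the other direction.

\begin{lem}\label{lem:lower}
Let $\eps\le1/2$, $m\le k^2$ and $n\ge(1+\eps)m/2$. Suppose that $t_s\ge2k_s=\Omega(k)$, and that $s=0$ or $n\ge k^8$. Then $|\mF|\ge w_s/k^5$.
\end{lem}
\begin{proof}
By \eqref{eq:binom} and \eqref{eq:Z}, only an $o(1)$ fraction of $\mZ_\eps(k_s,t_s)$ lies in a progression with difference at least $2$. Every other member $X$ is a subset of both $[n]$ and $[k^2]$, so it has $\Omega(n^2/k^4)$ copies $a+qX\subseteq[n]$ with integers $a$ and $q\ge1$. All these copies are distinct.

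Add $s$ further elements of $[n]$ to a copy, one at a time, never placing the new element in a progression of at most $k^2$ terms with two earlier ones. This excludes $O(k^6)$ values at each step, so there are $(1-o(1))n^s/s!$ outcomes. Each lies in $\mF$. It also determines the copy, which is the union of its triples that lie in progressions of at most $k^2$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure} and Theorem \ref{thm:range}(i)]
We may assume that $\lambda$ converges or tends to infinity.

\paragraph{Bounded $\lambda$.}
Suppose that $\lambda\to\lambda_0<\infty$ and $\log n\le(1-c)\theta(\lambda)k$, which covers both statements. Let $\eps>0$ be small. If $A\in\mF$ has Freiman dimension $s+1$, then it has a $(k,s,t_s)$-type, and Theorem \ref{thm:freiman} gives $s\le\lambda_0-2$. Apply Lemma \ref{lem:types}(a) with $t=(\lambda_0-s+\xi)k$ and let $\xi\to0$. By \eqref{eq:binom} and the concavity of $\varphi$, the number of such sets is at most
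\[ n^{s+2}e^{k\varphi(\lambda_0-s)+o(k)}\le e^{-cs\theta(\lambda_0)k+o(k)}w_0. \]
By Lemma \ref{lem:lower}, almost all $A\in\mF$ therefore have $s=0$, and in particular no free elements. By Lemma \ref{lem:clean}, all but $k^{-10}w_0$ of these satisfy $\ell(A)\le(1+\eps)m/2$. By \eqref{eq:binom}, only $e^{-\Omega(k)}w_0$ sets satisfy $\ell(A)\le(1-\eps)m/2$. This settles the bounded case.

From now on $\lambda\to\infty$. The hypotheses of Theorem \ref{thm:range}(i) then give $\log n=o(k)$, $\lambda\le(1-c/2)k/\log n$ and $t_*=m$. It therefore suffices to prove Theorem \ref{thm:structure}.

Suppose $A\in\mF$ has $j$ free elements. Its core is nonempty since $m<\binom{k+1}2$. Let $d+1$ be the Freiman dimension of the core, and put $s=j+d$. Then $A^\circ$ has a $(k_j,d,t_s)$-type, and each type of core accounts for at most $n^{s+2}/j!$ sets $A$. Since $t_s>0$, \eqref{eq:ts} shows that $k_s\ge\sqrt{2c}\,k$ and $t_s\le k_s^2$. We only consider $s$ with $t_s>0$.

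Let $\rho_*=t_*/k$, which tends to infinity. Choose $\Lambda=o(k/\log k)$ such that $\rho_*+k/\log^2k=o(\Lambda)$. Fix a small $\delta<1/C_0$, and let $\eps\le c$ be small in terms of $\delta$.

\begin{claim}
Only $o(|\mF|)$ sets $A\in\mF$ have $d>\Lambda$ or $t_s>\Lambda k$.
\end{claim}
\begin{proof}
If there is such a set, then $\lambda=\Omega(\Lambda)$ and so $t_*\ne m$. Hence $\rho_*=\Theta(k/\log n)$ and $\log k=o(\log n)$. Put $R_s=\rho_*^{k_s}n^{s+2}/s!$, so that $\sqrt n\le R_{s+1}/R_s\le n$. Choose $s_*$ with $t_*\le t_{s_*}\le t_*+k$. By Lemma \ref{lem:lower} and \eqref{eq:Z}, $R_{s_*}\le e^{O(k)}|\mF|$. If $s\le s_*$, then $s_*-s\ge(t_s-t_{s_*})/k$. If $s>s_*$, then $s-s_*$ and $t_s/k$ are both $O(\rho_*)$. As $n^{\rho_*}=e^{O(k)}$, in either case
\begin{equation}\label{eq:reference}
R_s\le e^{O(k)}n^{-t_s/(2k)}|\mF|.
\end{equation}
Fix $j$ and $d$, and let $\eta>0$ be a small constant.

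Suppose first that $t_s\ge\eta dk$. Then $\rho:=t_s/k\ge\eta\Lambda$ and $d=O(\rho)$. By Lemma \ref{lem:types}(a), the number of sets is at most
\[ k^{O(\rho)}e^{O(k)}(\rho/\rho_*)^kR_s=n^{o(\rho)}R_s, \]
where we used $\rho\log n=\Theta(k\rho/\rho_*)$ and $\rho/\rho_*\to\infty$. By \eqref{eq:reference} this is at most $e^{-k}|\mF|$.

Suppose next that $t_s<\eta dk$. Then $d>\Lambda$, and Lemma \ref{lem:stability} applies to the core. As $s!\le2^kj!\,d!$, the number of sets is at most
\[ e^{O(k)}k^{C_1t_s/d}\rho_*^{-k_s}R_s. \]
If $\rho_*\ge\sqrt k$, then $k^{C_1t_s/d}\le k^{C_1\eta k}\le\rho_*^{k_s/2}$. Otherwise $\log n=\Omega(\sqrt k)$, and $k^{C_1t_s/d}\le n^{t_s/(2k)}$. Since $\rho_*\to\infty$, \eqref{eq:reference} again bounds the number of sets by $e^{-k}|\mF|$. Summing over $j$ and $d$ proves the claim.
\end{proof}

Let $s_0$ be the least $s$ with $t_s\le\Lambda k$, and let $s_1$ be the largest with $t_s\ge k/\delta$. Then $s_1-s_0\to\infty$. Put $w=\max_{s_0\le s\le s_1}w_s$. By the claim, we may restrict attention to sets with $d\le\Lambda$ and $s\ge s_0$.

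\paragraph{The core is short.}
If $s>s_1$, then $s=s_1+O(1)$ and the core has a $(k_j,d,t_{s_1})$-type. By Lemma \ref{lem:types}(a) and $k^d=e^{o(k)}$, there are at most $e^{O(k)}n^{s_1}/s_1!$ such sets. For every fixed $i$, \eqref{eq:Z} and $n=e^{o(k)}$ give
\[ w\ge w_{s_1-i}\ge e^{-O(k)}i^{k_{s_1}}n^{s_1}/s_1!, \]
with an implied constant independent of $i$. Taking $i$ large shows that at most $e^{-k}w$ sets have $s>s_1$.

For $s_0\le s\le s_1$, Lemma \ref{lem:clean} bounds the number of sets whose core is not short by
\[ \sum_{j+d=s}\frac{n^{s+2}}{j!}\,k_j^{-10(d+1)}Z_\eps(k_s,t_s)\le k^{-9}w_s. \]
A short core has $d=0$ and $j=s$. There are at most $w_s$ sets with such a core, and by \eqref{eq:binom} at most $e^{-\Omega(k)}w_s$ of them satisfy $\ell(A^\circ)\le(1-\delta)t_s/2$.

Call $s\in[s_0,s_1]$ \emph{significant} if $w_s\ge k^{-7}w$. We have shown that, for all but $O(k^{-6}w)+o(|\mF|)$ sets $A\in\mF$, the number $j$ is significant and $\ell(A^\circ)=(1+O(\delta))t_j/2$.

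\paragraph{The number of free elements.}
By Lemma \ref{lem:ratio} and \eqref{eq:ts}, for $s_0\le s<s_1$ we have
\[ \log\frac{w_{s+1}}{w_s}=\log n-(1+O(\delta))\frac{k^2-2m}{t_s},\qquad\text{where}\quad\log k=o\Big(\frac{k^2-2m}{t_s}\Big). \]
Let $s$ be significant. If $s<s_1$, then $w_{s+1}/w_s\le k^7$, and together with $t_s\le m$ this gives $t_s\le(1+O(\delta))t_*$. The same bound is trivial for $s=s_1$. As $t_*=o(\Lambda k)$, it follows that $s=0$ or $s>s_0$.

If $s=0$, then $t_s=m\ge t_*$. If $s>s_0$, then $w_s/w_{s-1}\ge k^{-7}$, which gives
\[ t_s\ge t_{s-1}-k\ge(1-O(\delta))\frac{k^2-2m}{\log n}. \]
This inequality forces $n\ge k^8$, and it is impossible when $\lambda\le(1-c)k/\log n$.

So every significant $s$ satisfies $t_s=(1+O(\delta))t_*$, as well as the hypotheses of Lemma \ref{lem:lower}. In particular $|\mF|\ge w/k^5$, and all the exceptional sets above number $o(|\mF|)$. Letting $\delta\to0$ completes the proof.
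\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(ii)]
Choose $\kappa$, $c'$ and $\eps$ in this order, each small in terms of $c$ and the preceding ones. It suffices to show that $w_0=o(|\mF|)$. If $\lambda\ge c'k/\log k$, then Lemma \ref{lem:lower}, with $c'$ in place of $\eps$, and Lemma \ref{lem:tails} give
\[ |\mF|\ge k^{-5}n^2Z_{c'}(k,m)\ge k^{-5}2^{\sqrt k}w_0. \]

Otherwise $\lambda<c'k/\log k$, and the hypothesis gives $\log n\ge(1+c)\theta(\lambda)k\ge8\log k$. Let $s=\max\{1,\lfloor\kappa\lambda\rfloor\}$, so that $s\theta(\lambda)\ge\kappa/2$. We have
\[ \varphi(\lambda)-\varphi(\lambda-s)\le(1+c/2)s\theta(\lambda). \]
This is clear for $s=1$, and for $s\ge2$ it follows from $\lambda\ge2/\kappa$ and $\varphi'(x)=1/x+O(1/x^2)$. By \eqref{eq:binom} and \eqref{eq:Z},
\[ \log\frac{w_s}{w_0}\ge s\log n-k\big(\varphi(\lambda)-\varphi(\lambda-s)\big)-O(\eps k+\lambda\log k)\ge\frac{c\kappa k}8. \]
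Lemma \ref{lem:lower} now shows that $w_0=o(|\mF|)$.
\end{proof}

\end{document}
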